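# INVERSE PROBLEMS FOR SELFADJOINT SCHRÖDINGER OPERATORS ON THE HALF LINE WITH POTENTIALS VANISHING ON A MEASURABLE SET

Claude

*Autonomous unpublished manuscript*

**Abstract**: The half-line Schrödinger operator is considered with a selfadjoint boundary condition and a real-valued, integrable potential vanishing on a prescribed measurable set $E$. No moment condition is imposed, and no bound-state information is supplied. It is proved that the scattering matrix determines the potential and the boundary condition, apart from one explicit twofold ambiguity, if and only if $E$ is essentially unbounded. It is also proved that the absolute value of the Jost function leaves at most countably many possibilities if and only if $E$ has positive measure. For every such $E$, the solutions of both problems with a given type of boundary condition are listed. The exact exponential accuracy to which the tail of an arbitrary integrable potential must be known, in order to replace the bound-state information, is found as well.

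**Short title:** Inverse problems with potentials vanishing on a set

## 1. INTRODUCTION

The Marchenko and Gel'fand–Levitan methods [4,9] recover a half-line Schrödinger operator from its scattering matrix or from the absolute value of its Jost function. Both also require the bound-state energies and norming constants. We ask which restrictions on the support of the potential can take the place of those data.

Aktosun, Sacks, and Unlu [1] treated real-valued, integrable potentials vanishing on a half line $(b,\infty)$; for the Dirichlet case see also [11]. They showed that the scattering matrix determines the potential and the boundary condition, except in one case with two solutions. They also showed that the absolute value of the Jost function leaves $2^M$ solutions, where $M$ counts the bound states and the eligible resonances. Xu and Yang [13] obtained uniqueness from the scattering matrix, also for matrix potentials, when $e^{2ax}V(x)$ is integrable and the spectrum lies above $-a^2$. Their normalization of the scattering matrix reveals the type of the boundary condition, Dirichlet or non-Dirichlet. These results rest on analytic continuation of the Jost function into the lower half plane.

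Other work assumes a finite first moment and some local knowledge of the potential. Wei and Xu [12] use smoothness and known derivatives at the origin. On the full line, Aktosun and Weder [2] use a known interval when one norming constant is missing, and Guo and Wei [8] use a known interval on which the potential is not absolutely continuous.

We assume only that the potential is real valued, integrable, and zero on a measurable set $E$. There may then be infinitely many bound states, and no continuation of the Jost function is available. We find exactly the sets for which each of the two results of [1] survives.

For the scattering matrix, uniqueness apart from one explicit twofold ambiguity holds if and only if $E$ is essentially unbounded (Theorem 4.1). Thus the half line $(b,\infty)$ can be replaced by a nowhere dense set of arbitrarily small measure. We also correct the description of the ambiguity. Theorem 4.1(a) in the arXiv version of [1] asserts that the second solution has the Neumann condition, but every non-Dirichlet condition occurs (Example 6.1).

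For the absolute value of the Jost function, the $2^M$ law holds if and only if $E$ has positive measure (Theorem 5.1). For such sets we also list all solutions of a given type sharing a scattering matrix (Theorem 4.2).

One would like to replace the value zero on $E$ by arbitrary known values. The uniqueness is then false, even for a set of density one (Example 6.4). Arbitrary tails can nevertheless be handled if they are known with an exponentially small error, and Theorem 4.3 gives the exact exponent. It contains the scalar half-line theorem of [13] and requires only integrability of the potentials themselves.

When both potentials have finite first moments, the uniqueness within one type in Theorems 4.1 and 4.3 can also be read off from the classical formulas for phase-equivalent potentials [4,10]. Those formulas involve finitely many bound states. Our main step, Theorem 3.1, shows that vanishing on a set of positive measure by itself forces two solutions to be related by a rational transformation. The matrix used for this comes from the method of spectral mappings [6]. Repeated differentiation where two potentials agree is used, in a different form, in [8,12]. The Darboux formulas are classical [5,7,9], and the idea of eligibility is from [1].

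Two matters are left open. Our lists are generated from one solution, and we give no algorithm for finding that solution from the data. Also, for essentially bounded $E$ we give only a necessary condition for both types to occur with the same scattering matrix.

Section 2 introduces the matrix connecting two solutions. Section 3 determines its form on $E$ and constructs the Darboux transformations we need. Sections 4 and 5 treat the two inverse problems, and Section 6 contains the examples.

## 2. PRELIMINARIES

Let $\mathbf R^+=(0,\infty)$, and let $\mathbf C^+$ be the open upper half plane. We study
$$-\psi''+V(x)\psi=z\psi,\qquad z=k^2,\quad x\in\mathbf R^+.\tag{2.1}$$
For a measurable set $E\subset\mathbf R^+$ with Lebesgue measure $|E|$, put
$$\mathcal A(E):=\{V\in L^1(\mathbf R^+):\ V\text{ is real valued},\ V=0\text{ a.e. on }E\}.\tag{2.2}$$
We call $E$ *essentially unbounded* if $|E\cap(b,\infty)|>0$ for every $b$, and *essentially bounded* otherwise. The boundary condition is
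$$(\sin\theta)\,\psi'(0)+(\cos\theta)\,\psi(0)=0,\qquad\theta\in(0,\pi].\tag{2.3}$$
A *pair* is a set $\{V,\theta\}$ with $V$ real valued and integrable. It is *in* $\mathcal A(E)$ if $V$ is. Its *type* is Dirichlet if $\theta=\pi$ and non-Dirichlet otherwise.

To a function $g$ we attach the column $\mathbf g=(g,g')^T$ and the row $\mathbf g^\flat=(-g',g)$. Then $[g;h]:=\mathbf g^\flat\mathbf h$ is the Wronskian, and we use the same notation for arbitrary columns. Equation (2.1) becomes
$$\boldsymbol\psi'=A_V\boldsymbol\psi,\qquad A_V:=\begin{pmatrix}0&1\\V-z&0\end{pmatrix}.\tag{2.4}$$
Its fundamental matrix $\Phi(z,x)$, with $\Phi(z,0)=I$, is entire in $z$ and has determinant one.

The regular solution is $\boldsymbol\varphi=\Phi\boldsymbol\eta$, where $\boldsymbol\eta=(0,1)^T$ if $\theta=\pi$ and $\boldsymbol\eta=(1,-\cot\theta)^T$ otherwise. The Jost solution $f(k,x)$ is the solution asymptotic to $e^{ikx}$ as $x\to\infty$. Put $J(k):=[f;\varphi]$. The Jost function and the scattering matrix, normalized as in [1], are
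$$F=\begin{cases}J,&\theta=\pi,\\ iJ,&\theta\ne\pi,\end{cases}\qquad S(k)=\begin{cases}J(-k)/J(k),&\theta=\pi,\\-J(-k)/J(k),&\theta\ne\pi.\end{cases}\tag{2.5}$$
The data $S$ and $|F|$ are always taken for real $k\ne0$. We regard functions of $k\in\mathbf C^+$ also as functions of $z\in\mathbf C\setminus[0,\infty)$, and an overdot denotes the $z$-derivative.

By a *bound state* we mean a negative eigenvalue $-\gamma^2$, $\gamma>0$. Nothing is assumed about zero energy. At a bound state let
$$\rho(\gamma):=\Big(\int_0^\infty\varphi(i\gamma,x)^2dx\Big)^{-1},\qquad\mu(\gamma):=\Big(\int_0^\infty f(i\gamma,x)^2dx\Big)^{-1},$$
and for all other $\gamma>0$ let $\rho(\gamma)=\mu(\gamma)=0$. We collect the standard facts in one theorem.

**Theorem 2.1** *For every pair the following hold.*

(a) *The column $\mathbf f$ is analytic in $k\in\mathbf C^+$ and continuous in $k\in\overline{\mathbf C^+}\setminus\{0\}$. For each $\epsilon>0$ there is $C$ such that, for $k\in\overline{\mathbf C^+}$, $|k|\ge\epsilon$, and $x\ge0$,*
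$$|e^{-ikx}f-1|+\Big|\frac{e^{-ikx}f'}{ik}-1\Big|\le\frac C{|k|}\int_x^\infty|V|,\tag{2.6}$$
$$|\varphi|+|\varphi'/k|\le Ce^{x\,\mathrm{Im}\,k}.\tag{2.7}$$

(b) *As $k\to\infty$ in $\overline{\mathbf C^+}$, we have $J=1+O(1/k)$ if $\theta=\pi$ and $J=-ik+O(1)$ otherwise. The zeros of $J$ in $\overline{\mathbf C^+}\setminus\{0\}$ are the points $i\gamma$ corresponding to bound states. They are simple, form a bounded set, and can accumulate only at $0$.*

(c) *For real $k\ne0$ we have $f(-k,x)=\overline{f(k,x)}$, $J(-k)=\overline{J(k)}$, and*
$$f(-k,x)=\frac{J(-k)}{J(k)}f(k,x)-\frac{2ik}{J(k)}\varphi(k,x).\tag{2.8}$$

(d) *Let $N_\psi:=[\dot\psi;\psi]$. At $z=-\gamma^2$, for any $\gamma>0$,*
$$N_\varphi=\int_0^x\varphi^2,\qquad N_f=-\int_x^\infty f^2,\tag{2.9}$$
$$\operatorname*{Res}_{z=-\gamma^2}\frac{\boldsymbol\varphi}J=-\mu(\gamma)\mathbf f,\qquad\operatorname*{Res}_{z=-\gamma^2}\frac{\mathbf f}J=-\rho(\gamma)\boldsymbol\varphi.\tag{2.10}$$

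PROOF: For (a)–(c) see [6, Chapter 2] and [14, Chapter 4]. Differentiating (2.1) in $z$ gives $N_\psi'=\psi^2$. Since $N_\varphi$ vanishes at $0$, and $N_f$ vanishes at infinity by (2.6) and Cauchy's estimate, we get (2.9). At a bound state $\varphi=Cf$ for a constant $C\neq 0$. Evaluation at $x=0$ gives $\dot J=CN_f=-C/\mu$, and $\rho=\mu/C^2$. This proves (2.10). ∎

We now compare two pairs, distinguished by the subscripts $1$ and $2$, in three cases:

- **(S)** $S_1=S_2$ and the types agree.
- **(O)** $S_1=S_2$ and the types are opposite.
- **(F)** $|F_1|=|F_2|$. The types then agree by Theorem 2.1(b).

Let $\nu(k)=ik$ in case (O) and $\nu(k)=1$ otherwise. Define the *connection matrix* $P$ by
$$\frac P\nu:=\begin{cases}\boldsymbol\varphi_2\mathbf f_1^\flat/J_2-\mathbf f_2\boldsymbol\varphi_1^\flat/J_1,&\text{(S)},\\-\boldsymbol\varphi_2\mathbf f_1^\flat/J_2-\mathbf f_2\boldsymbol\varphi_1^\flat/J_1,&\text{(O)},\\\boldsymbol\varphi_2\mathbf f_1^\flat/J_1-\mathbf f_2\boldsymbol\varphi_1^\flat/J_2,&\text{(F)}.\end{cases}\tag{2.11}$$
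With $r:=J_1/J_2$, it is characterized by
$$(P\mathbf f_1,\ P\boldsymbol\varphi_1)=\begin{cases}(\mathbf f_2,\ r\boldsymbol\varphi_2),&\text{(S)},\\(ik\mathbf f_2,\ -ikr\boldsymbol\varphi_2),&\text{(O)},\\(r\mathbf f_2,\ \boldsymbol\varphi_2),&\text{(F)}.\end{cases}\tag{2.12}$$
Consequently,
$$\det P=\nu(k)\nu(-k),\qquad P(z,x)=\Phi_2(z,x)P(z,0)\Phi_1(z,x)^{-1}.\tag{2.13}$$
Thus $P'=A_{V_2}P-PA_{V_1}$. For the entries of $P=\begin{pmatrix}p&q\\s&t\end{pmatrix}$ this reads
$$\begin{aligned}p'&=s-(V_1-z)q,&q'&=t-p,\\s'&=(V_2-z)p-(V_1-z)t,\quad&t'&=(V_2-z)q-s.\end{aligned}\tag{2.14}$$

Let $\psi_j=f_j$ in cases (S) and (O), and let $\psi_j=\varphi_j$ in case (F). In every case $P\boldsymbol\psi_1=\nu\boldsymbol\psi_2$. Finally, put
$$c(\gamma):=\begin{cases}\mu_1(\gamma)-\mu_2(\gamma),&\text{(S)},\\\mu_1(\gamma)+\mu_2(\gamma),&\text{(O)},\\\rho_2(\gamma)-\rho_1(\gamma),&\text{(F)},\end{cases}\qquad\Gamma:=\{\gamma>0:\ c(\gamma)\ne0\}.\tag{2.15}$$

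**Theorem 2.2** *In each of the three cases:*

(a) *The matrix $P$ is meromorphic in $z\in\mathbf C\setminus\{0\}$ and has at most a pole at infinity.*

(b) *For every $x$, its poles in $\mathbf C\setminus\{0\}$ are exactly the points $-\gamma^2$ with $\gamma\in\Gamma$. They are simple, and the residue of $P/\nu$ is $c(\gamma)\boldsymbol\psi_2\boldsymbol\psi_1^\flat$.*

(c) *Suppose $P$ is entire in $z$. In cases (S) and (F) the pairs coincide. In case (O), labeled so that $\theta_1=\pi$, there is a real-valued, locally absolutely continuous $u$ with*
$$V_1=u^2+u',\qquad V_2=u^2-u',\qquad\theta_1=\pi,\qquad\cot\theta_2=u(0).\tag{2.16}$$

PROOF: Fix a real $k\ne0$ and apply the matrix (2.11) to the column form of (2.8). By (2.12) and the equality of the data, it sends $\mathbf f_1(-k,x)$ to
$$\mathbf f_2(-k,x),\qquad-ik\,\mathbf f_2(-k,x),\qquad r(-k)\,\mathbf f_2(-k,x)$$
in cases (S), (O), (F), respectively. Hence the values of (2.11) at $k$ and at $-k$ agree on the basis $\mathbf f_1(\pm k,x)$. So $P$ is real for $z>0$ and continuous across that half axis, and by Morera's theorem it is analytic there. Theorem 2.1(a,b) gives $P=O(|k|^3)$ at infinity, which proves (a).

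The residue in (b) follows from (2.10) and (2.11). It is nonzero for $\gamma\in\Gamma$ because the columns $\boldsymbol\psi_j$ never vanish.

If $P$ is entire, it is a polynomial in $z$. By (2.6) and the first row of the formula for $P\mathbf f_1$, as $k\to+\infty$ we have
$$(1+o(1))\,p\pm(1+o(1))\,ikq=(1+o(1))\,\nu(\pm k).$$
In cases (S) and (F) this forces $p=1$ and $q=0$. Then (2.14) gives $t=1$, $s=0$, and $V_1=V_2$. By (2.12), $\boldsymbol\eta_1$ is parallel to $\boldsymbol\eta_2$, so $\theta_1=\theta_2$.

In case (O) we get $q\to1$ and $p=o(k)$. Hence $q=1$, and $p=-u(x)$ is independent of $z$. From (2.14), $t=-u$ and $s=V_1-z-u'$. The identity $\det P=z$ gives $V_1=u^2+u'$, and the equation for $t'$ gives $V_2=V_1-2u'$. Finally, $P(z,0)\boldsymbol\eta_1=(1,-u(0))^T$ is parallel to $\boldsymbol\eta_2$. ∎

## 3. DARBOUX TRANSFORMATIONS AND COMPATIBLE CONSTANTS

So far $P$ could have infinitely many poles, or an essential singularity at $z=0$. We first show that a common zero set of positive measure excludes both. Let $\mathbf e(k):=(1,ik)^T$, so that $A_0\mathbf e(k)=ik\,\mathbf e(k)$, where $A_0$ is (2.4) with $V=0$.

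**Theorem 3.1** *Let $|E|>0$, and let two pairs in $\mathcal A(E)$ be related by (S), (O), or (F). Then $\Gamma$ is finite, and for every $x$ the matrix $P$ is rational in $z$ with no pole at $z=0$. Moreover, for a.e. $x\in E$,*
$$P=pI+qA_0,\qquad P\,\mathbf e(k)=\nu(k)\beta(k,x)\,\mathbf e(k),\tag{3.1}$$
$$\beta(k,x)=\prod_{\gamma\in\Gamma}\Big(\frac{k-i\gamma}{k+i\gamma}\Big)^{\pm1},\tag{3.2}$$
*where each exponent may depend on $\gamma$ and $x$.*

PROOF: Put $X=t-p$ and $Y=s+zq$. From (2.14),
$$X'=(V_1+V_2)q-2Y,\qquad Y'=V_2p-V_1t+2zX.$$
Expand $X=\sum X_n(x)z^n$ and $Y=\sum Y_n(x)z^n$ near $z=\infty$. The coefficients are Cauchy integrals over one fixed large circle. They are therefore locally absolutely continuous, and the two equations hold coefficient by coefficient. In particular,
$$X_n'=-2Y_n,\qquad Y_n'=2X_{n-1}\qquad\text{a.e. on }E.$$
The derivative of an absolutely continuous function vanishes a.e. on the zero set of that function. Hence, if $X_n=0$ a.e. on $E$, then $Y_n=0$ and in turn $X_{n-1}=0$ a.e. on $E$. By Theorem 2.2(a), $X_n\equiv0$ for large $n$. Downward induction and analytic continuation show that, for a.e. $x\in E$, both $X$ and $Y$ vanish identically in $z$. This is the first identity in (3.1).

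Fix such an $x$ and define $\beta$ by $\nu\beta=p+ikq$. The second identity in (3.1) then holds. The function $\beta$ is meromorphic in $k\ne0$, including at infinity, and (2.13) gives $\beta(k)\beta(-k)=1$.

To examine $k=0$, let $W_j(k):=\varphi_j'(k,x)-ik\varphi_j(k,x)$. These functions are entire and are nonzero for real $k\ne0$. We have
$$2ik\,\boldsymbol\varphi_j=W_j(-k)\,\mathbf e(k)-W_j(k)\,\mathbf e(-k).$$
Because $P\boldsymbol\varphi_1$ is parallel to $\boldsymbol\varphi_2$, it follows that
$$\frac{\nu(k)}{\nu(-k)}\,\beta(k)^2=\frac{W_2(-k)}{W_2(k)}\,\frac{W_1(k)}{W_1(-k)}.$$
The right-hand side has a finite nonzero limit as $k\to0$ in $\mathbf C$, and $\nu(k)/\nu(-k)=\pm1$. Thus the singularity of $\beta$ at $0$ is removable, and $\beta$ is rational. The even and odd parts of $\nu\beta$ are $p$ and $ikq$, so $P$ is rational in $z$ and regular at $z=0$. By (2.13) the same is true for every $x$.

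By Theorem 2.2(b), the poles of $\beta$ are simple and lie among the points $\pm i\gamma$ with $\gamma\in\Gamma$. For each such $\gamma$, at least one of these two points is a pole. Since $\beta(k)\beta(-k)=1$, the other is a simple zero, and there are no further zeros. Hence $\Gamma$ is finite and (3.2) holds up to a constant factor.

Let $\alpha_j(k,x):=e^{-ikx}(f_j'+ikf_j)/(2ik)$. Comparing the coefficients of $\mathbf e(k)$ in the formula for $P\mathbf f_1$ gives
$$\beta\alpha_1=\alpha_2\quad\text{in cases (S), (O)},\qquad\beta\alpha_1=r\alpha_2\quad\text{in case (F)}.\tag{3.3}$$
Letting $k\to+\infty$ shows that the constant factor is $1$. ∎

Next we identify the numbers $c(\gamma)$ that can occur. Let $|E|>0$, $V\in\mathcal A(E)$, and let $\psi$ be $f$ or $\varphi$. We call a real number $c\ne0$ *$\psi$-compatible at $\gamma>0$* if, for a.e. $x\in E$, there is $\lambda\in\{\gamma,-\gamma\}$ such that at $z=-\gamma^2$
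$$\psi'=\lambda\psi,\qquad c\,\psi^2=2\lambda\,(1+cN_\psi).\tag{3.4}$$
For $\psi=f$ this condition does not involve $\theta$.

**Proposition 3.2** *Let $|E|>0$ and $V,\tilde V\in\mathcal A(E)$.*

(a) *At each $\gamma$ there is at most one $\psi$-compatible constant, and at most countably many $\gamma$ have one.*

(b) *Suppose that, for a.e. $x\in E$ and $z$ near $-\gamma^2$, we have $\tilde{\boldsymbol\psi}=Q\boldsymbol\psi$, where $Q$ is analytic, commutes with $A_0$, and has determinant one. Then $c$ is $\psi$-compatible at $\gamma$ if and only if it is $\tilde\psi$-compatible at $\gamma$.*

(c) *In Theorem 3.1, $c(\gamma)$ is $\psi_1$-compatible at each $\gamma\in\Gamma$.*

PROOF: Let $G:=(\psi')^2+z\psi^2=[A_0\boldsymbol\psi;\boldsymbol\psi]$. If $z=-\lambda^2$ and $\psi'=\lambda\psi$, then $\psi\ne0$ and $\dot G=\psi^2-2\lambda N_\psi$. Thus (3.4) is equivalent to
$$G=0,\qquad c\,\dot G=2\psi'/\psi\qquad\text{at }z=-\gamma^2.\tag{3.5}$$
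This determines $c$. Fix a point $x_0$ every neighborhood of which meets $E$ in a set of positive measure. By continuity, (3.5) gives $G=0$ and $|c\,\dot G|=2\gamma$ at $x_0$. So $-\gamma^2$ is a simple zero of the analytic function $G(\cdot,x_0)$, which proves (a).

In (b), $Q$ preserves $G$. When $G=0$, the column $\boldsymbol\psi$ is an eigenvector of $A_0$ with eigenvalue $\psi'/\psi$, and $Q$ preserves that eigenvalue. Hence (3.5) is unchanged.

For (c), fix $x$ where (3.1) and (3.2) hold, and expand
$$\frac P\nu=\frac R{z+\gamma^2}+R_0+O(z+\gamma^2),\qquad R=c\,\boldsymbol\psi_2\boldsymbol\psi_1^\flat,\quad c=c(\gamma).$$
The constant term in $(P/\nu)\boldsymbol\psi_1=\boldsymbol\psi_2$ gives $R_0\boldsymbol\psi_1=(1+cN_{\psi_1})\boldsymbol\psi_2$.

By (3.2), one eigenvalue of $P/\nu$ vanishes at $k=i\gamma$. Its eigenvector is $\mathbf v=(1,\lambda)^T$ with $\lambda=ik$ or $\lambda=-ik$, so that $\dot\lambda=-1/(2\lambda)$. At $z=-\gamma^2$ we therefore have
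$$R\mathbf v=0,\qquad R_0\mathbf v+R\dot{\mathbf v}=0.$$
The first equation says that $\boldsymbol\psi_1=\psi_1\mathbf v$. Multiplying the second by $\psi_1$ gives $\big(1+cN_{\psi_1}-c\psi_1^2/(2\lambda)\big)\boldsymbol\psi_2=0$. These are the two conditions in (3.4). ∎

For the converse we use the double commutation formulas [7,9], which can be checked by differentiation. Let $\chi\not\equiv0$ be a real solution of (2.1) at a real $z_0$. Let $c\ne0$ be real, and let $\tau$ be positive on $[0,\infty)$ with $\tau'=c\chi^2$. Put
$$w=\frac{\tau'}\tau,\quad\tilde V=V-2w',\quad L=\begin{pmatrix}1&0\\-w&1\end{pmatrix},\quad Q=L\Big(I+\frac{c\,\boldsymbol\chi\boldsymbol\chi^\flat}{\tau\,(z-z_0)}\Big).\tag{3.6}$$
Then $\det Q=1$, and $Q$ maps solutions of (2.4) for $V$ to solutions for $\tilde V$. The function $\tilde\chi=\chi/\tau$ solves the new equation at $z_0$, and the residue of $Q$ is $c\,\tilde{\boldsymbol\chi}\boldsymbol\chi^\flat$. Also, $L(0)\boldsymbol\eta$ is the initial vector for a boundary condition of the same type as $\boldsymbol\eta$.

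Suppose in addition that $V\in\mathcal A(E)$, $z_0=-\gamma^2$, $\chi=\psi(i\gamma,\cdot)$, $\tau=1+cN_\psi$, and that $c$ is $\psi$-compatible at $\gamma$. Then a.e. on $E$,
$$w=2\lambda,\qquad w'=w\Big(\frac{2\chi'}\chi-w\Big)=0,\qquad Q=\frac{(z-\gamma^2)I+2\lambda A_0}{z+\gamma^2}.\tag{3.7}$$

**Theorem 3.3** *Let $\{V,\theta\}$ be any pair.*

(a) *If $c\ne0$ and $\rho(\gamma)+c\ge0$, there is a pair related to it by (F), with $\Gamma=\{\gamma\}$ and $\tilde\rho(\gamma)=\rho(\gamma)+c$.*

(b) *If $\mu(\gamma)>0$ and $0\ne c<\mu(\gamma)$, there is a pair related to it by (S), with $\Gamma=\{\gamma\}$ and $\tilde\mu(\gamma)=\mu(\gamma)-c$. It has the same Jost function, and $\tilde V-V=O(e^{-2\gamma x})$.*

(c) *If $\mu(\gamma_+)=0$, $c_+<0$, and $c_-=\mu(\gamma_-)>0$, there is a pair related to it by (S), with $\Gamma=\{\gamma_+,\gamma_-\}$.*

*If $|E|>0$, $V\in\mathcal A(E)$, and the constants are $\varphi$-compatible in (a) or $f$-compatible in (b) and (c), then the new pair can be taken in $\mathcal A(E)$.*

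PROOF: (a) Apply (3.6) with $\chi=\varphi(i\gamma,\cdot)$ and $\tau=1+c\int_0^x\chi^2>0$. As $x\to\infty$, the quotient $h:=\chi'/\chi$ tends to $\ell=-\gamma$ at a bound state. Otherwise it tends to $\ell=\gamma$, as follows from $(\varphi/f)'=J/f^2$ and (2.6).

We first check that $w'$ is integrable. If $\tau$ has a finite positive limit, then $w$ and $w'$ decay exponentially. Otherwise $\tau$ tends to $0$ or $\infty$, and l'Hôpital's rule gives $w\to2\ell$. For large $x$,
$$(h-\ell)'=-(h+\ell)(h-\ell)+V,\qquad(w-2\ell)'=-w(w-2\ell)+2w(h-\ell).$$
Suppose a bounded $y$ satisfies $y'=-gy+v$, where $v$ is integrable and $g$ has a finite nonzero limit. Integrating $g|y|=v\operatorname{sgn}y-|y|'$ shows that $y$, and hence $y'$, is integrable near infinity. Applying this to the two equations in turn gives $w'\in L^1$.

Since $\boldsymbol\chi(0)=\boldsymbol\eta$, we have $Q\boldsymbol\varphi=\tilde{\boldsymbol\varphi}$ with $\tilde{\boldsymbol\eta}=L(0)\boldsymbol\eta$. The first component of $Q\mathbf f$ is $f+w(f'-hf)/(z+\gamma^2)$. Thus $Q\mathbf f=\omega\tilde{\mathbf f}$, where $\omega=1$ if $w\to0$ and $\omega=(ik-\ell)/(ik+\ell)$ if $w\to2\ell$. Taking Wronskians gives $J=\omega\tilde J$, so $|\tilde F|=|F|$. By (2.12), $Q=P$. Comparison of residues completes (a).

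(b) Take $\chi=f(i\gamma,\cdot)$ and $\tau=1-c\int_x^\infty\chi^2$, which is positive on $[0,\infty)$. Now $w$, $w'$, and $Q-I$ are $O(e^{-2\gamma x})$, so $Q\mathbf f=\tilde{\mathbf f}$. Because $\chi$ satisfies (2.3), we have $Q(z,0)\boldsymbol\eta=L(0)\boldsymbol\eta=:\tilde{\boldsymbol\eta}$. Hence $\tilde J=J$ and $Q=P$, and we again compare residues.

(c) Put $z_\pm=-\gamma_\pm^2$ and $f_\pm=f(i\gamma_\pm,\cdot)$. First apply (3.6) with $\chi=f_+$ and $\tau_+=1-c_+\int_x^\infty f_+^2\ge1$. As in (b), we get an integrable potential $\hat V$ and a matrix $Q_+$ with $Q_+\mathbf f=\hat{\mathbf f}$.

Let $K=[f_+;f_-]/(z_+-z_-)$, so that $K'=f_+f_-$. The function $\hat f_-:=\hat f(i\gamma_-,\cdot)$ satisfies
$$\hat f_-=f_--\frac{c_+f_+K}{\tau_+},\qquad\hat f_-^2=f_-^2-\Big(\frac{c_+K^2}{\tau_+}\Big)'.$$
We have $K(0)\ne0$, because $f_-$ satisfies (2.3) and $f_+$ does not. Therefore
$$\int_0^\infty\hat f_-^2=\frac1{c_-}+\frac{c_+K(0)^2}{\tau_+(0)}<\frac1{c_-}.$$
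So $\tau_-=1-c_-\int_x^\infty\hat f_-^2$ is positive on $[0,\infty)$. A second use of (3.6) gives an integrable $\tilde V$ and a matrix $Q_-$. The product $Q=Q_-Q_+$ satisfies $Q\mathbf f=\tilde{\mathbf f}$ and has simple poles exactly at $z_\pm$. Since $\det Q_+=1$, its residue at $z_-$ is $c_-\tilde{\mathbf f}\,\mathbf f^\flat$.

At $x=0$, as $z\to z_-$,
$$Q\mathbf f_-=\tilde{\mathbf f}-Q(\mathbf f-\mathbf f_-)\longrightarrow(1+c_-N_f)\,\tilde{\mathbf f}=0,$$
because $N_f=-1/c_-$ there. As $\boldsymbol\eta$ is parallel to $\mathbf f_-(0)$, the rational column $Q(z,0)\boldsymbol\eta$ vanishes at $z_-$. It has at most a simple pole at $z_+$, and at infinity it tends to an initial vector $\tilde{\boldsymbol\eta}$ of the same type as $\boldsymbol\eta$. Hence
$$Q(z,0)\boldsymbol\eta=\frac{z-z_-}{z-z_+}\,\tilde{\boldsymbol\eta},\qquad J=\frac{z-z_-}{z-z_+}\,\tilde J.$$
Thus $\tilde S=S$ and $Q=P$, which proves (c).

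The last assertion follows from (3.7). In (c) we also use Proposition 3.2(b), which shows that $c_-$ remains compatible after the first step. ∎

## 4. RECOVERY FROM THE SCATTERING MATRIX

In this section $S$ is given, and no bound-state information is known. We consider three kinds of information about the potential:

(i) It vanishes on an essentially unbounded set. There is then at most one solution of each type.

(ii) It vanishes on a set of positive measure. The solutions of each type then form an explicit, at most countable, list.

(iii) Its tail is known up to an exponentially small error. Uniqueness within a type then depends only on the lowest bound state.

**Theorem 4.1** *Let $E\subset\mathbf R^+$ be measurable.*

(a) *Suppose $E$ is essentially unbounded. Two distinct pairs in $\mathcal A(E)$ have the same scattering matrix if and only if, up to order, they have the form (2.16), where $u$ is real valued and locally absolutely continuous, and*
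$$u\in L^2(\mathbf R^+),\qquad u'\in L^1(\mathbf R^+),\qquad u=0\text{ a.e. on }E.\tag{4.1}$$
*In that case $F_2=kF_1$, neither pair has a bound state, and no third pair in $\mathcal A(E)$ has the same scattering matrix. In every other case $S$ determines both $V\in\mathcal A(E)$ and $\theta$.*

(b) *Suppose $E$ is essentially bounded. Then (a) fails: two distinct non-Dirichlet pairs in $\mathcal A(E)$ have the same Jost function, and hence the same scattering matrix.*

PROOF: Let $E$ be essentially unbounded, and let two pairs in $\mathcal A(E)$ share $S$. Choose $x_n\to\infty$ at which (3.2) and (3.3) hold. By (2.6) and (3.3), $\beta(k,x_n)\to1$ for every real $k\ne0$. Only finitely many functions have the form (3.2), so one of them occurs for infinitely many $n$ and must be identically $1$. Therefore $\Gamma$ is empty, and $P$ is entire by Theorem 3.1.

If the types agree, the pairs coincide by Theorem 2.2(c). In particular, there cannot be three solutions. If the types differ, we obtain (2.16), and (4.1) follows from $2u^2=V_1+V_2$ and $2u'=V_1-V_2$. In that case the emptiness of $\Gamma$ means that there are no bound states.

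Conversely, let $u$ satisfy (4.1). Then $u\to0$ at infinity and $u'=0$ a.e. on $E$, so both pairs in (2.16) are in $\mathcal A(E)$. With $\partial=d/dx$ we have the factorizations
$$-\partial^2+V_1=-(\partial+u)(\partial-u),\qquad-\partial^2+V_2=-(\partial-u)(\partial+u).$$
They give $f_2=(f_1'-uf_1)/(ik)$ and $J_2=-(f_2'+uf_2)|_{x=0}=-ikJ_1$. By (2.5), $F_2=kF_1$ and $S_2=S_1$.

Part (b) is proved in Example 6.2. ∎

For $E=(b,\infty)$, a function $u$ as above is the logarithmic derivative of a zero-energy solution for $V_1$ that is positive on $[0,\infty)$ and constant beyond $b$. By Sturm oscillation theory, this gives the special case of [1]: no bound states and $S(0)=+1$.

We turn to (ii). Let $|E|>0$ and fix a pair in $\mathcal A(E)$. Call $\gamma>0$ *$S$-eligible* if there is an $f$-compatible constant $c$ at $\gamma$ with $c\le\mu(\gamma)$. Such values fall into three disjoint sets:
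$$\Lambda_+:\ \mu(\gamma)=0;\qquad\Lambda_-:\ c=\mu(\gamma)>0;\qquad\Lambda_0:\ \mu(\gamma)>0,\ c<\mu(\gamma).$$
They correspond to adding a bound state, removing one, and changing a norming constant.

**Theorem 4.2** *Let $|E|>0$, and let $\{V,\theta\}$ be in $\mathcal A(E)$.*

(a) *The pairs in $\mathcal A(E)$ with the same type and scattering matrix as $\{V,\theta\}$ correspond bijectively, through (2.15), to the finite sets $\Gamma$ of $S$-eligible values for which*
$$\#(\Gamma\cap\Lambda_+)=\#(\Gamma\cap\Lambda_-).\tag{4.2}$$
*There are at most countably many. If $\Lambda_0$ and $\Lambda_\pm$ have finite cardinalities $M_0$ and $M_\pm$, their number is*
$$2^{M_0}\binom{M_++M_-}{M_-}.$$

(b) *In particular, $\{V,\theta\}$ is the only such pair unless some bound-state eigenfunction $\psi$ satisfies*
$$|\psi'|=\gamma|\psi|\quad\text{a.e. on }E.\tag{4.3}$$

(c) *If a pair of the opposite type in $\mathcal A(E)$ has the same scattering matrix, then $\{V,\theta\}$ has finitely many bound states, and all of them satisfy (4.3).*

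PROOF: Take $\{V,\theta\}$ as the first pair, and let a second pair in $\mathcal A(E)$ be related to it by (S). By Theorem 3.1, $\Gamma$ is finite. Its elements are $S$-eligible by Proposition 3.2(c), since $\mu_1-c=\mu_2\ge0$.

We have $P(z,0)\boldsymbol\eta_1=r\boldsymbol\eta_2$ and $\det P=1$. So $r=J_1/J_2$ is rational in $z$, and its zeros and poles lie among the poles of $P$. Its zeros correspond to $\Gamma\cap\Lambda_-$, its poles correspond to $\Gamma\cap\Lambda_+$, and all are simple. As $r\to1$ at infinity, (4.2) follows.

Two solutions with the same $\Gamma$ have the same function $\mu$, by Proposition 3.2(a,c). The matrix connecting them is then entire by Theorem 3.1, and they coincide by Theorem 2.2(c).

Conversely, split a finite eligible set satisfying (4.2) into single points of $\Lambda_0$ and couples from $\Lambda_+\times\Lambda_-$. Treat these one at a time by Theorem 3.3(b,c). At each stage $\mu$ has changed exactly at the points already treated. At the remaining points the compatible constants are unchanged, by (3.1) and Proposition 3.2(b). The process therefore continues and ends with a pair having the prescribed $\Gamma$.

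Countability follows from Proposition 3.2(a), and the count from $\sum_j\binom{M_+}j\binom{M_-}j=\binom{M_++M_-}{M_-}$. This proves (a).

If no eigenfunction satisfies (4.3), then $\Lambda_0$ and $\Lambda_-$ are empty, and (4.2) gives (b). In case (O) the set $\Gamma$ includes every bound state, so (c) follows from Theorem 3.1 and Proposition 3.2(c). ∎

In (iii) the potentials need not vanish anywhere.

**Theorem 4.3** *Let $\{V_1,\theta_1\}$ be any pair. Let $-\gamma_*^2$ be its lowest bound state, with $\gamma_*=0$ if there is none. Given $a>0$, consider the pairs $\{V_2,\theta_2\}$ with the same type and scattering matrix that satisfy*
$$\liminf_{x\to\infty}\ e^{2ax}\int_x^\infty|V_1-V_2|<\infty.\tag{4.4}$$
*If $a>\gamma_*$, the only such pair is $\{V_1,\theta_1\}$. If $a\le\gamma_*$, there is a continuum of them.*

PROOF: The second assertion follows from Theorem 3.3(b) with $\gamma=\gamma_*$.

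Let $a>\gamma_*$. Choose $\kappa\in(\gamma_*,a)$ with $J_2(i\kappa)\ne0$, and $\epsilon>0$ with $\kappa^2+\epsilon^2<a^2$. Let $\sigma(x)$ be the integral in (4.4), and choose $x_n\to\infty$ with $\sigma(x_n)=O(e^{-2ax_n})$.

Put $D(z,x)=[\varphi_1;\varphi_2]$. For $z>0$, (2.6), (2.8), and $S_1=S_2$ show that $\boldsymbol\varphi_1/J_1-\boldsymbol\varphi_2/J_2\to0$ as $x\to\infty$. Hence $D\to0$. Since $D'=(V_2-V_1)\varphi_1\varphi_2$, estimate (2.7) yields
$$|D(z,x)|\le C\sigma(x),\qquad z\ge\epsilon^2.$$
Thus the entire function $\zeta\mapsto D(\zeta^2+\epsilon^2,x)$ is bounded by $C\sigma(x)$ on the real axis. It has exponential type at most $2x$, so by the Phragmén–Lindelöf theorem [3, Chapter 6] it is bounded by $C\sigma(x)e^{2x|\mathrm{Im}\,\zeta|}$ everywhere. By the choice of $\epsilon$, we get $D(z,x_n)\to0$ uniformly on $|z|=\kappa^2$.

Together with (2.6) and (2.7), this gives, along $x_n$ and uniformly for $k\in\overline{\mathbf C^+}$ with $|k|=\kappa$,
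$$[\varphi_2;\varphi_1]\to0,\quad[f_2;f_1]\to0,\quad[f_2;\varphi_1]\to J_1,\quad[\varphi_2;f_1]\to-J_2.\tag{4.5}$$
Consider the entire matrices $T_n(z):=\Phi_2(z,x_n)^{-1}\Phi_1(z,x_n)$. For solutions $g_j$ of the two equations, $[g_2;g_1](x_n)=\mathbf g_2(0)^\flat T_n\mathbf g_1(0)$. By (2.12), the four limits in (4.5) are the corresponding values of $\mathbf g_2(0)^\flat P(z,0)\mathbf g_1(0)$. Because $J_1J_2\ne0$ on the compact semicircle, $T_n\to P(\cdot,0)$ uniformly on $|z|=\kappa^2$.

By the maximum principle, $T_n$ converges uniformly on the closed disc $|z|\le\kappa^2$. The limit is analytic inside and agrees with $P(\cdot,0)$ on the circle, near which $P$ is analytic. The two functions therefore coincide, and $P$ is analytic in the disc.

The relation $P(z,0)\boldsymbol\eta_1=r\boldsymbol\eta_2$ now shows that $r$ is meromorphic in $z\in\mathbf C$. It has no zeros in the disc because $\det P=1$, and none outside because $\kappa>\gamma_*$. Hence $1/r$ is entire and tends to $1$, so $J_1=J_2$. Thus neither pair has a bound state outside the disc, $P$ is entire, and Theorem 2.2(c) applies. ∎

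## 5. RECOVERY FROM THE ABSOLUTE VALUE OF THE JOST FUNCTION

We now take $|F|$ as the data, so the type is known. Let $|E|>0$ and fix a pair in $\mathcal A(E)$. Call $\gamma>0$ *$F$-eligible* if there is a $\varphi$-compatible constant $c$ at $\gamma$ with $\rho(\gamma)+c\ge0$. Let $M\le\infty$ be the number of such values.

**Theorem 5.1** *Let $E\subset\mathbf R^+$ be measurable, and let $\{V,\theta\}$ be in $\mathcal A(E)$.*

(a) *If $|E|>0$, the pairs in $\mathcal A(E)$ with the same $|F|$ correspond bijectively, through (2.15), to the finite sets $\Gamma$ of $F$-eligible values. There are exactly $2^M$ of them if $M$ is finite, and countably infinitely many otherwise. Each is obtained from $\{V,\theta\}$ by $\#\Gamma$ transformations (3.6), with all intermediate pairs in $\mathcal A(E)$.*

(b) *If $|E|=0$, there is a continuum of pairs in $\mathcal A(E)$ with the same $|F|$.*

PROOF: Let $|E|>0$. For any second pair in $\mathcal A(E)$ with the same $|F|$, the set $\Gamma$ is finite by Theorem 3.1. Its elements are $F$-eligible by Proposition 3.2(c), since $\rho_1+c=\rho_2\ge0$.

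By Proposition 3.2(a), $\Gamma$ determines $\rho_2$. Two solutions with the same $\Gamma$ are therefore connected by an entire matrix, and they coincide by Theorem 2.2(c).

Given a finite eligible set, apply Theorem 3.3(a) at its points in succession. By (3.7) and Proposition 3.2(b), each step preserves the compatible constants at the other points, and it does not change $\rho$ there. So every finite eligible set occurs. Proposition 3.2(a) gives the countability.

If $|E|=0$, every real-valued integrable potential is in $\mathcal A(E)$, and (b) follows from Theorem 3.3(a) with arbitrary $c>0$. ∎

For $E=(b,\infty)$, eligibility with $\lambda=\gamma$ in (3.4) is the criterion (3.19) of [1] for an eligible resonance. With $\lambda=-\gamma$ it holds exactly at the bound states, with $c=-\rho(\gamma)$. In that case $M$ is the maximal number of eligible resonances of [1].

## 6. EXPLICIT EXAMPLES

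We begin with the boundary condition in the twofold ambiguity.

**Example 6.1** For any real $v$, let $u(x)=v(1-x)$ on $[0,1]$ and $u(x)=0$ for $x>1$. The potentials in (2.16) vanish for $x>1$, and on $(0,1)$ they are
$$V_1(x)=v^2(1-x)^2-v,\qquad V_2(x)=v^2(1-x)^2+v.$$
By Theorem 4.1(a), the pairs with $\theta_1=\pi$ and $\cot\theta_2=v$ have the same scattering matrix. Hence every $\theta_2\in(0,\pi)$ occurs, already for compactly supported potentials.

The next example shows that the unboundedness in Theorem 4.1(a) is necessary.

**Example 6.2** Let $E\subset(0,b)$ up to a null set. Choose a smooth nonincreasing $\xi$ with $\xi=1$ on $[0,b]$ and $\xi=1/2$ on $[b+1,\infty)$. Put
$$\chi(x)=e^{-x}\xi(x),\qquad V=\frac{\chi''}\chi-1,\qquad\cot\theta=1.$$
Then $V$ is supported in $[b,b+1]$, and there is a bound state at $\gamma=1$ with $f(i,x)=2\chi(x)$. Let
$$\delta:=\tfrac12e^{-2b}-\int_b^\infty\chi^2>0,\qquad c:=-\frac1{4\delta}.$$
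On $(0,b)$ we have $f'=-f$, $1+cN_f=e^{-2x}/(2\delta)$, and $cf^2=-e^{-2x}/\delta$. Thus (3.4) holds there with $\lambda=-1$. Theorem 3.3(b) gives a second pair in $\mathcal A((0,b))\subset\mathcal A(E)$ with the same Jost function and with $\cot\tilde\theta=-1$. This proves Theorem 4.1(b).

We next compute $M$ for a gap at the origin.

**Example 6.3** Let $E=(0,b)$, with $b>0$ arbitrarily small, and let $V\in\mathcal A(E)$. At $x=0$, the condition $\varphi'=\pm\gamma\varphi$ is impossible for the Dirichlet and Neumann conditions. In those cases $M=0$, so $|F|$ determines the pair in $\mathcal A(E)$, even when there are infinitely many bound states.

For the other boundary conditions, (3.4) holds exactly when $\gamma=|\cot\theta|$ and $c=-2\cot\theta$. There are two solutions if $\rho(|\cot\theta|)\ge2\cot\theta$, and one otherwise.

The last example shows that the value zero on $E$ in Theorem 4.1(a) cannot be replaced by arbitrary prescribed values.

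**Example 6.4** Let $\xi$ be smooth and nondecreasing, with $\xi=0$ on $(-\infty,0]$ and $\xi=1$ on $[1,\infty)$. Put
$$g(x)=\sum_{n\ge5}\xi\Big(\frac{x-2^n}{n^2}\Big),\qquad w=e^{-g},\qquad h=\frac{w-g'}2.$$
Since $\sum n^{-2}<\infty$, we have $g'\in L^2$ and $g''\in L^1$. Since $g\ge n-5$ on $[2^n,2^{n+1}]$, we have $w\in L^2$. Also $w$ decreases to $0$, so $w'\in L^1$. Therefore $V=h^2+h'$ and $\tilde V=V-2w'$ are integrable.

The functions $\chi=\exp\int_0^xh$ and $\tau=\exp\int_0^xw$ satisfy $\chi''=V\chi$ and $\tau'=\chi^2$. So (3.6) applies with $z_0=0$ and $c=1$.

Take $\cot\theta=-1/2$, so that $\boldsymbol\chi(0)=\boldsymbol\eta$. Then $Q\boldsymbol\varphi=\tilde{\boldsymbol\varphi}$ with $\cot\tilde\theta=1/2$. Because $h$ is bounded and $w\to0$, we have $Q\to I$ as $x\to\infty$, and hence $Q\mathbf f=\tilde{\mathbf f}$.

These two distinct non-Dirichlet pairs thus have the same Jost function and the same scattering matrix. Their potentials agree outside $\bigcup_{n\ge5}[2^n,2^n+n^2]$, a set whose measure in $(0,x)$ is only $O(\log^3x)$.
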